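\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\dec[1]{\mathbin{\mathbf{#1}}}
\newcommand\var{\operatorname{var}}
\newcommand\hole{\square}
\newcommand\wt[1]{\lVert#1\rVert}

\begin{document}

\title{Free Decision Formulae: Equivalence in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended decision trees are decision trees in which subtrees without common variables can also be joined by conjunction and disjunction. Implication between them is coNP-complete, and the known polynomial-time test for their equivalence is randomised. In this paper we show that equivalence can be decided in deterministic polynomial time. The result holds for \emph{free decision formulae}, an arithmetic generalisation that comprises multilinear formulae of unbounded depth, with no bound on the occurrences of a variable and no order on the variables. We rewrite two formulae in terms of each other until they have a subformula in common, and then we cancel it. As a consequence, an extended decision tree can be compared in polynomial time with an arbitrary read-once branching program or decision-DNNF circuit.
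\end{abstract}

\maketitle

\section{Introduction}

The usual way of comparing two decision trees $P$ and $Q$ is to branch on the variable $x$ at the root of $P$:
\[
P\equiv Q\qquad\text{if and only if}\qquad P[x=0]\equiv Q[x=0]\quad\text{and}\quad P[x=1]\equiv Q[x=1]\quad.
\]
Each step divides $P$ between the two subproblems, and so the procedure takes polynomial time. Suppose now that a tree may also contain conjunctions and disjunctions of subtrees that have no variable in common. This is what a search procedure produces when it treats independent components separately \cite{HD07}. The resulting language is called EDT, for \emph{extended decision trees}, by Koriche, Lagniez, Marquis and Thomas \cite{KLMT13}, and essentially the same objects are used in probabilistic databases under the name of d-trees \cite{OHK10}. Counting the models of such a tree is still easy. Branching, however, now copies every component that does not contain the chosen variable, and the procedure above becomes exponential.

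Can we replace it by something better? We address two questions.
\begin{enumerate}
\item Can the equivalence of two extended decision trees be decided in deterministic polynomial time? We cannot proceed by checking two implications, because implication is coNP-complete already for formulae in which no variable is repeated \cite{DS16}.
\item Can one of the two trees be replaced by a graph, such as a read-once branching program? Sharing can make a representation exponentially smaller, so unfolding the graph is not an option.
\end{enumerate}

Both questions belong to a long-standing derandomisation problem. Blum, Chandra and Wegman showed that read-once branching programs, also called free binary decision diagrams, can be compared by evaluating them at a random point of a field \cite{BCW80}. Their test extends to deterministic decomposable circuits \cite{DH02}, and it applies to all the objects in this paper. Whether randomness can be avoided is left unresolved in the knowledge compilation map \cite{DM02} and, as far as we know, it has been open for EDT since that language was introduced.

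The deterministic polynomial-time tests that we know of rely on one of two restrictions. The first is an order on the variables. Fortune, Hopcroft and Schmidt compare a free diagram with an \emph{ordered} one \cite{FHS78}, and Gurjar, Korwar, Saxena and Thierauf test sums of a constant number of ordered algebraic programs \cite{GKST17}. The second is a bound on the number of occurrences of each variable. Shpilka and Volkovich test sums of a constant number of read-once formulae \cite{SV15}, and Anderson, van Melkebeek and Volkovich test multilinear formulae that read each variable a constant number of times \cite{AMV15}. Extended decision trees obey neither restriction: each branch may group the variables in its own way, and a variable may occur in every branch.

In this paper we answer both questions positively. We do so for \emph{free decision formulae}, which are built from rational constants by decisions and by sums and products of formulae without common variables. In algebraic terms, we obtain a deterministic polynomial-time identity test for the difference of two such formulae, and also for the difference of such a formula and a circuit of the same kind.

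The difficulty is already visible when both formulae are products. If two non-zero products are equivalent, they are the two sides of an identity
\[
(A\times B)\times(C\times D)\equiv(A\times C)\times(B\times D)\quad,
\]
where the four blocks need not appear as subformulae on either side. We can verify the two factors on the left and the two factors on the right recursively, but then every block is visited twice. When one block contains almost everything, we double the work and make almost no progress.

Our remedy is to remove an entire block at once. A subformula of $P$ can be recovered from $P$ by fixing all the other variables. If $P\equiv Q$, it can be recovered from $Q$ in the same way, and we can graft the restriction of $Q$ so obtained into $P$. Grafting first in one direction and then in the other, we bring $P$ and $Q$ into the forms
\[
K\{J\}\qquad\text{and}\qquad L\{J\}\quad,
\]
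with the same $J$. We then show that either $J$ can be replaced by a constant without affecting the comparison, or it has to be equivalent to a small piece of one of the contexts. For a suitable choice of the two subformulae, this reduces a comparison to five comparisons that are smaller by a constant factor.

Two ingredients are classical. Reading the subfunctions of one program off restrictions of the other is the method of \cite{FHS78}. Cutting a formula at a separator, and regarding the context as an affine function of its hole, goes back to Spira and Brent \cite{Spi71,Bre74}. What we add is the double grafting, the cancellation that follows it, and a choice of separators for which the cancellation saves more than the grafting costs. The degree of the resulting polynomial is very large, and we make no attempt to optimise it. We do not settle the case in which both sides are arbitrary graphs.

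\section{Free decision formulae}

It is convenient to work with rational values from the start, because then every context acts on its hole as an affine map. We return to Boolean languages in Section~\ref{SecInt}.

\subsection{Formulae}

We write a decision on a variable as a binary connective named after that variable, in the notation of \cite{AG18,BG22}.

\begin{definition}
Let $X$ be a finite set of \emph{variables}. \emph{Formulae} are defined by the grammar
\[
A\mathrel{::=}c\mid A+A\mid A\times A\mid A\dec xA\qquad(c\in\mathbb Q,\ x\in X)\quad.
\]
A node $A_0\dec xA_1$ is a \emph{decision on} $x$. Its value at $z\in\{0,1\}^X$ is that of $A_{z(x)}$; constants, sums and products have their usual values. We write $A(z)$ for the value of $A$, and $A\equiv B$ if $A(z)=B(z)$ for all $z$.

We denote by $\var(A)$ the set of variables on which $A$ has a decision. The \emph{size} $|A|$ is the number of decisions in $A$, and $|A|_S$ is the number of those whose variable lies in $S\subseteq X$.

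A formula is \emph{free} if
\begin{itemize}
\item $\var(A)\cap\var(B)=\varnothing$ for all its subformulae $A+B$ and $A\times B$, and
\item $x\notin\var(A)\cup\var(B)$ for all its subformulae $A\dec xB$.
\end{itemize}
\end{definition}

Note that the two branches of a decision may have variables in common.

\begin{example}\label{ExBool}
The literals $x$ and $\neg x$ are $0\dec x1$ and $1\dec x0$. Let $A$ and $B$ be free formulae with values in $\{0,1\}$ and no common variables. Their conjunction is $A\times B$, the negation of $A$ is $1+(-1)\times A$, and their disjunction is obtained by De Morgan's law. All these formulae are free and use each argument once.
\end{example}

\begin{definition}
For a partial assignment $a$, the \emph{restriction} $A[a]$ is obtained by replacing each decision on an assigned variable by the branch that $a$ selects. An \emph{assignment outside} $S$ is one whose domain is $X\setminus S$. When $a$ assigns all the variables of $A$, we write $A(a)$ for the value of $A[a]$.
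\end{definition}

Restriction preserves freeness. If $a$ is an assignment outside $S$, then
\begin{equation}\label{EqRestr}
\var(A[a])\subseteq\var(A)\cap S\qquad\text{and}\qquad|A[a]|_T\le|A|_{S\cap T}\quad\text{for all }T\subseteq X\quad.
\end{equation}

Our induction will be on size. To bound the running time we also need a measure that accounts for constants.

\begin{definition}
The \emph{weight} of a rational $p/q$ in lowest terms is $\wt{p/q}=1+\log_2\max(|p|,|q|)$. The weight $\wt A$ of a formula is the sum of the weights of its leaves.
\end{definition}

\begin{remark}\label{RemWeight}
Both $\wt{c+d}$ and $\wt{cd}$ are at most $\wt c+\wt d$, while $\wt{-c}=\wt c$ and, for $c\ne0$, $\wt{c^{-1}}=\wt c$. Hence every value of $A$ has weight at most $\wt A$. A formula $A$ has at most $2\wt A$ nodes and can be written with $O(\wt A\log(|X|+2))$ bits. Restriction does not increase weight.
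\end{remark}

\begin{definition}
A free formula is \emph{reduced} if each of its subformulae that computes a constant function is a leaf.
\end{definition}

\begin{lemma}\label{LemReduce}
Given a free formula, we can compute in polynomial time an equivalent reduced formula of no greater size or weight. We can also compute, for each subformula of the result other than the leaf $0$, an assignment to its variables at which it does not vanish.
\end{lemma}

\begin{proof}
Going from the leaves to the root, we keep for each subformula $B$ one assignment to $\var(B)$ if $B$ is constant, and two assignments with different values if it is not. At a sum or a product, the candidates are the at most four unions of the assignments kept for the two arguments; these are well defined by freeness. At a decision on $x$, the candidates are the assignments kept for the two branches, each extended by the value of $x$ that selects its branch and arbitrarily elsewhere.

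A sum is non-constant exactly when one argument is. A product is non-constant exactly when one argument is non-constant and the other is not identically zero. A decision is non-constant exactly when its branches, taken together, have two different values. In each case two of the candidates have different values, as required.

Finally we replace the maximal constant subformulae by their values. By Remark~\ref{RemWeight} the weight does not increase. Of two different values, at least one is not zero.
\end{proof}

\subsection{Contexts}

A formula that we put in place of a subformula has to avoid certain variables for the result to be free. It need not avoid all the variables of the context, and this distinction matters in what follows.

\begin{definition}
A \emph{context} $C$ is a free formula in which at most one leaf is a \emph{hole} $\hole$. The hole has no variables and has weight $1$. We write $C\{A\}$ for the result of filling it with a formula or context $A$; if there is no hole, then $C\{A\}=C$.

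The \emph{spine} of $C$ consists of the proper ancestors of the hole. A \emph{guard} of $C$ is
\begin{itemize}
\item the variable of a decision on the spine, or
\item a variable of $B$, where $B$ is the argument not containing the hole of a sum or product on the spine.
\end{itemize}
We say that $C$ is an \emph{$S$-context} if none of its guards is in $S$.
\end{definition}

We allow contexts without a hole because a restriction may erase it.

\begin{definition}
The \emph{slope} $\partial C$ of a context is the formula $0$ if $C$ has no hole. Otherwise it is defined along the spine by
\[
\begin{array}{c}
\partial\hole=1\quad,\qquad\partial(C+B)=\partial(B+C)=\partial C\quad,\\[4pt]
\partial(C\times B)=\partial(B\times C)=\partial C\times B\quad,\\[4pt]
\partial(C\dec xB)=\partial C\dec x0\quad,\qquad\partial(B\dec xC)=0\dec x\partial C\quad.
\end{array}
\]
\end{definition}

\begin{example}
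The guards of $C=((0\dec y1)\times\hole)\dec x(0\dec u1)$ are $x$ and $y$. It is a $\{u\}$-context, even though $u$ occurs in it. Its slope is $(1\times(0\dec y1))\dec x0$.
\end{example}

\begin{lemma}\label{LemCtx}
If $C\{G\}$ is a free formula, then $C$ is a $\var(G)$-context. Conversely, let $C$ be an $S$-context and let $G$ be a free formula with $\var(G)\subseteq S$. Then:
\begin{enumerate}
\item $C\{G\}$ is free. If $D$ is a $T$-context with $\var(D)\subseteq S$, then $C\{D\}$ is an $(S\cap T)$-context. Every restriction of $C$ is an $S$-context.
\item $\partial C$ is free, has no variable in $S$, and satisfies $|\partial C|\le|C|$, $\wt{\partial C}\le\wt C$ and
\[
C\{G\}\equiv\partial C\times G+C\{0\}\quad.
\]
\item If $a$ is an assignment outside $S$, then $|C\{G\}[a]|\le\max(|C|,|G|)$. If moreover $\partial C(a)\ne0$, then $C\{0\}[a]$ has no variables.
\end{enumerate}
\end{lemma}

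\begin{proof}
The only conditions of freeness that are affected by filling the hole are those at the nodes of the spine, and they require precisely that the filling contain no guard. This proves the opening statement and the freeness claims in (1). The guards of $C\{D\}$ are among those of $C$ and $D$, and restriction creates no guards, which completes (1).

Item (2) follows by induction along the spine, because every variable of $\partial C$ is a guard.

For (3), note that $a$ assigns every guard. Suppose that $C$ has a hole and that $a$ selects, at each decision on the spine, the branch containing it. Then the other branches of these decisions are erased, and the other arguments of the sums and products on the spine lose all their variables. So $C[a]$ has no decisions and $|C\{G\}[a]|=|G|$. In every other case $C[a]$ has no hole, so $|C\{G\}[a]|\le|C|$, and $\partial C(a)=0$.
\end{proof}

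\section{Grafting}

We now describe how to compare two free formulae. The recursion needs counterexamples as well as answers, so we ask for both.

\begin{definition}
A \emph{pair} $(P,Q)$ consists of two free formulae. Its size is $|P|+|Q|$ and its weight is $\wt P+\wt Q$. A \emph{witness} for it is an assignment $z$ such that $P(z)\ne Q(z)$. To \emph{solve} the pair is to find a witness or to determine that $P\equiv Q$.
\end{definition}

A witness for $(P[a],Q[a])$ becomes a witness for $(P,Q)$ when we overwrite it with $a$. Therefore, after solving a restricted pair, either we have finished or we know that its two members are equivalent. The next lemma turns that knowledge into a way of rewriting $P$.

\begin{lemma}[Grafting]\label{LemGraft}
Let $G$ be an occurrence of a subformula in a reduced formula $P=C\{G\}$, and let $U=\var(G)$. We can compute in polynomial time an assignment $a$ outside $U$ and rationals $\alpha\ne0$ and $\beta$ such that
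\[
P[a]\equiv\alpha\times G+\beta\quad.
\]
The context
\[
\widehat C=C\{(\hole+(-\beta))\times\alpha^{-1}\}
\]
is a $U$-context with the same decisions as $C$, and $\wt{\widehat C}\le3\wt P$. If $R\equiv P[a]$, then $\widehat C\{R\}\equiv P$.
\end{lemma}

\begin{proof}
At each decision on the spine of $C$, let $a$ select the branch that contains the hole. At each product on the spine, the other argument is not identically zero, because $P$ is reduced; let $a$ assign its variables so that it does not vanish, using Lemma~\ref{LemReduce}. By freeness, the guards contributed by a node of the spine do not occur in its argument containing the hole. These requirements therefore concern pairwise disjoint sets of variables, all outside $U$. We assign the remaining variables outside $U$ arbitrarily.

Now $\alpha=\partial C(a)$ is the product of the non-zero values just chosen. By Lemma~\ref{LemCtx}, $C\{0\}[a]$ has a constant value $\beta$, and $P[a]\equiv\alpha\times G+\beta$. If $R\equiv P[a]$, then $(R+(-\beta))\times\alpha^{-1}\equiv G$, and so $\widehat C\{R\}\equiv P$. Finally, $\wt\alpha$ and $\wt\beta$ are at most $\wt C\le\wt P$ by Remark~\ref{RemWeight}.
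\end{proof}

We call $a$ the \emph{probe} for $G$. If $P[a]\equiv Q[a]$, we can replace $P$ by $\widehat C\{Q[a]\}$. This is useful when $Q$ is much smaller than $P$. When the sizes are comparable it may gain nothing, and so we graft a second time, in the opposite direction. The point is that the second graft is taken from the \emph{rewritten} $P$.

\begin{theorem}[Double Grafting]\label{ThmDouble}
Let $P=C\{G\}$ and $Q=D\{H\}$ be reduced formulae with chosen subformulae $G$ and $H$, and let $a$ and $b$ be the probes for $G$ and $H$. Put $U=\var(G)$, $V=\var(H)$, $W=U\cap V$ and
\[
J=H[a]\quad,\qquad K=\widehat C\{D[a]\}\quad,\qquad L=\widehat D\{K[b]\}\quad.
\]
Then $J$ is free, $\var(J)\subseteq W$, and $K$ and $L$ are $W$-contexts such that
\begin{align}
|K|+|L|&\le|C|+|C|_V+|D|+|D|_U+|D|_W\quad,\label{EqKL}\\
\max(|K|_W,|L|_W)&\le|C|_W+2|D|_W\quad.\label{EqKLW}
\end{align}
If $P[a]\equiv Q[a]$ and $P[b]\equiv Q[b]$, then
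\[
P\equiv K\{J\}\qquad\text{and}\qquad Q\equiv L\{J\}\quad.
\]
\end{theorem}

\begin{proof}
The claims about $J$ hold because it is a restriction of $H$ by an assignment outside $U$. The context $D[a]$ is a $V$-context whose variables lie in $U$, so $K$ is a $W$-context by Lemma~\ref{LemCtx}(1). Likewise, $K[b]$ is a $W$-context whose variables lie in $V$, so $L$ is a $W$-context. From \eqref{EqRestr} we obtain
\[
\begin{array}{l@{\qquad}l}
|K|\le|C|+|D|_U\quad,&|L|\le|D|+|K|_V\le|D|+|C|_V+|D|_W\quad,\\[4pt]
|K|_W\le|C|_W+|D|_W\quad,&|L|_W\le|D|_W+|K|_W\quad,
\end{array}
\]
and these give \eqref{EqKL} and \eqref{EqKLW}.

We have $K\{J\}=\widehat C\{Q[a]\}$ and $Q[a]\equiv P[a]$, so $K\{J\}\equiv P$ by Lemma~\ref{LemGraft}. Since $b$ assigns no variable of $J$, we also have $L\{J\}=\widehat D\{K\{J\}[b]\}$. Here $K\{J\}[b]\equiv P[b]\equiv Q[b]$, so the same lemma gives $L\{J\}\equiv Q$.
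\end{proof}

It remains to get rid of $J$. If the two contexts respond to their holes in the same way, then $J$ is irrelevant to the comparison. If they do not, a single restriction allows us to solve for $J$.

\begin{theorem}[Cancellation]\label{ThmCancel}
Let $K$ and $L$ be $W$-contexts, and let $J$ be a free formula with $\var(J)\subseteq W$.
\begin{enumerate}
\item If $\partial K\equiv\partial L$, then $(K\{J\},L\{J\})$ and $(K\{0\},L\{0\})$ have the same witnesses.
\item Let $w$ be an assignment outside $W$ such that $\delta=\partial K(w)-\partial L(w)$ is not zero. Then
\[
J'=\bigl(L\{0\}[w]+(-1)\times K\{0\}[w]\bigr)\times\delta^{-1}
\]
is free, $\var(J')\subseteq W$ and $|J'|\le\max(|K|_W,|L|_W)$. If $K\{J\}[w]\equiv L\{J\}[w]$, then $J\equiv J'$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{LemCtx}(2), we have the identity of functions
\[
K\{J\}-L\{J\}\equiv(\partial K-\partial L)\times J+K\{0\}-L\{0\}\quad.
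\]
This proves (1). In (2), at least one of $\partial K(w)$ and $\partial L(w)$ is not zero. By Lemma~\ref{LemCtx}(3), at least one of $K\{0\}[w]$ and $L\{0\}[w]$ then has no variables. Hence $J'$ is free, and the bounds on its variables and size follow from \eqref{EqRestr}. If $K\{J\}[w]\equiv L\{J\}[w]$, restricting the identity by $w$ gives $\delta\times J\equiv L\{0\}[w]-K\{0\}[w]$.
\end{proof}

\begin{example}
Let $W=\{y\}$, $K=\hole\dec x(0\dec y1)$ and $L=\hole$. The slopes are $1\dec x0$ and $1$, and they differ at $x=1$. Under that restriction the equation $K\{J\}\equiv L\{J\}$ reads $0\dec y1\equiv J$. Once this has been verified, $J$ can be replaced by a formula of size one, whatever its own size was.
\end{example}

We still have to choose $G$ and $H$. For the restricted pairs to be smaller than the original one, both the subformulae and their contexts must be large. For \eqref{EqKL} and \eqref{EqKLW} to be useful, few of the decisions in the contexts may be copied. The next two lemmas reconcile these demands.

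\begin{lemma}\label{LemShape}
Let $t\ge1$ be an integer and let $P$ be a free formula with $|P|\ge3t$. We can find in polynomial time one of the following:
\begin{itemize}
\item[(a)] a variable $x$ such that $P[x=0]$ and $P[x=1]$ have size at most $|P|-t$;
\item[(b)] a decomposition $P=E\{G\}$ with $t\le|E|<2t$ and $|G|\ge t$;
\item[(c)] a decomposition $P=E\{G_1\circ G_2\}$, where $\circ$ is $+$ or $\times$, with $|E|<t$ and $|G_1|,|G_2|\ge t$.
\end{itemize}
\end{lemma}

\begin{proof}
We walk down from the root, keeping a decomposition $P=E\{G\}$ with $|E|<t$. Since $|G|>2t$, the formula $G$ has two arguments. If both have size at least $t$, we stop: a decision gives (a), because either value of its variable erases one branch, and a sum or product gives (c). Otherwise we move into the larger argument. This adds to $E$ an argument of size at most $t-1$ and at most one further decision. If $|E|$ reaches $t$, then it is still less than $2t$, and we have (b). If not, we continue.
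\end{proof}

\begin{definition}
In case (b) of Lemma~\ref{LemShape}, the only \emph{cut} of $P$ is $(E,G)$. In case (c), its two cuts are $(E\{\hole\circ G_2\},G_1)$ and $(E\{G_1\circ\hole\},G_2)$. In both cases we call $E$ the \emph{stem}.
\end{definition}

Every cut $(C,G)$ of $P$ satisfies $P=C\{G\}$ and $|C|,|G|\ge t$. Let $U=\var(G)$. The decisions of $C$ on variables in $U$ all belong to the stem, because in case (c) the formulae $G_1$ and $G_2$ have no common variables. Together with Lemma~\ref{LemCtx}(3), this gives
\begin{equation}\label{EqCut}
|C|_U<2t\qquad\text{and}\qquad|P[a]|\le|P|-t\quad\text{whenever $a$ assigns all of $X\setminus U$}\quad.
\end{equation}

\begin{lemma}\label{LemAverage}
Let $(P,Q)$ be a pair of size $s$ with $|P|,|Q|\ge s/5$, and suppose that Lemma~\ref{LemShape} returns \emph{(b)} or \emph{(c)} for each of $P$ and $Q$, with the same $t$. Then there are cuts $(C,G)$ of $P$ and $(D,H)$ of $Q$ such that, for $U=\var(G)$ and $V=\var(H)$,
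\[
|C|+|C|_V+|D|+|D|_U\le\tfrac45s+8t\quad.
\]
\end{lemma}

\begin{proof}
We choose the two cuts uniformly and independently, and we bound the expectation of the left-hand side. A decision of $P$ on a variable $x$ contributes $0$ if it is not in $C$. Otherwise it contributes $2$ if $x\in V$ and $1$ if $x\notin V$. The decisions of $Q$ contribute symmetrically.

The two stems have fewer than $4t$ decisions, and these contribute at most $8t$. Consider a decision of $P$ outside the stem. If $P$ is in case (b), it is never in $C$. If $P$ is in case (c), it is in $C$ with probability $1/2$, so its expected contribution is at most $1$. If $Q$ is in case (c) too, then the two possible sets $V$ are disjoint, so $x\in V$ with probability at most $1/2$, and the expected contribution is at most $\frac12\cdot\frac32=\frac34$.

Thus the decisions outside the stems contribute in expectation at most $3s/4$ if both formulae are in case (c), at most $\max(|P|,|Q|)$ if exactly one is, and $0$ otherwise. Each of these is at most $4s/5$.
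\end{proof}

There are at most four choices, so the cuts can be found by trying them all. We can now put the pieces together.

\begin{theorem}[Reduction]\label{ThmReduction}
There is a deterministic polynomial-time procedure that solves a pair of size $s$ and weight $N$ by asking for the solutions of at most five pairs, each of size at most $\frac{239}{240}s$ and weight at most $47N$. It asks for none if $s=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemReduce} and by symmetry, we may assume that the pair $(P,Q)$ consists of reduced formulae and that $|P|\ge|Q|$. If $s=0$, we compare two constants. If $0<s<120$, we choose a variable $x$ that occurs in the pair and solve the two restrictions by $x=0$ and $x=1$. Their size is at most $s-1\le\frac{239}{240}s$.

Let $s\ge120$ and $t=\lfloor s/120\rfloor$. Then $t\ge s/240$, so it suffices to ask about pairs of size at most $s-t$. We note that
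\begin{equation}\label{EqSlack}
\tfrac45s+22t\le s-t\quad.
\end{equation}
We apply Lemma~\ref{LemShape} to $P$, and also to $Q$ if $|Q|\ge s/5$; its hypothesis holds because $s/5\ge3t$. There are three cases:
\begin{itemize}
\item[(1)] some application returns (a);
\item[(2)] no application returns (a), and $|Q|<s/5$;
\item[(3)] no application returns (a), and $|Q|\ge s/5$.
\end{itemize}
In what follows, to \emph{check} a partial assignment $a$ means to solve $(P[a],Q[a])$ and, if there is a witness, to stop and return the corresponding witness for $(P,Q)$. We treat the cases in turn.

\begin{itemize}
\item[(1)] We check $x=0$ and $x=1$, for the variable $x$ that was returned. Both pairs have size at most $s-t$. If both checks pass, then $P\equiv Q$.

\item[(2)] We take the cut $(C,G)$ of $P$ with the smaller context, so that $|C|\le|P|/2+2t$. We check the probe $a$ for $G$; by \eqref{EqCut}, that pair has size at most $s-t$. If the check passes, then $\widehat C\{Q[a]\}$ is free and equivalent to $P$, by Lemmas~\ref{LemCtx}(1) and~\ref{LemGraft}. We solve $(\widehat C\{Q[a]\},Q)$ and return the answer. The size of this pair is at most
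\[
\tfrac12|P|+2t+2|Q|=\tfrac12s+\tfrac32|Q|+2t\le\tfrac45s+2t\le s-t\quad.
\]

\item[(3)] We take the cuts given by Lemma~\ref{LemAverage} and check their probes $a$ and $b$. By \eqref{EqCut}, both pairs have size at most $s-t$. If both checks pass, Theorem~\ref{ThmDouble} gives $P\equiv K\{J\}$ and $Q\equiv L\{J\}$. Since $W=U\cap V$, we have $|C|_W,|D|_W<2t$ by \eqref{EqCut}. Therefore \eqref{EqKL} and \eqref{EqKLW} give
\[
|K|+|L|\le\tfrac45s+10t\qquad\text{and}\qquad\max(|K|_W,|L|_W)\le6t\quad.
\]
We solve $(\partial K,\partial L)$, whose size is at most $|K|+|L|\le s-t$.

If $\partial K\equiv\partial L$, we solve $(K\{0\},L\{0\})$, whose size is $|K|+|L|$, and return the answer. This is correct by Theorem~\ref{ThmCancel}(1).

Otherwise we have a witness for $(\partial K,\partial L)$. The slopes have no variable in $W$, so the part $w$ of the witness that lies outside $W$ satisfies $\partial K(w)\ne\partial L(w)$. We check $w$. It assigns all of $X\setminus U$, so that pair has size at most $s-t$ by \eqref{EqCut}. If the check passes, then $K\{J\}[w]\equiv L\{J\}[w]$, and Theorem~\ref{ThmCancel}(2) gives a free formula $J'\equiv J$ with $\var(J')\subseteq W$ and $|J'|\le6t$. The formulae $K\{J'\}$ and $L\{J'\}$ are free and are equivalent to $P$ and $Q$, respectively. We solve the pair that they form and return the answer. Its size is at most $\frac45s+22t$, which suffices by \eqref{EqSlack}.
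\end{itemize}

We have asked about at most five pairs, and each of them is constructed in polynomial time. It remains to bound their weights. Restricted pairs have weight at most $N$, and the last pair in case (2) has weight at most $3N$. In case (3), Lemma~\ref{LemGraft} gives $\wt K\le3N$ and $\wt L\le6N$. So $(\partial K,\partial L)$, $(K\{0\},L\{0\})$ and the constant $\delta$ have weight at most $9N$. It follows that $\wt{J'}\le18N+1\le19N$, and that $(K\{J'\},L\{J'\})$ has weight at most $47N$.
\end{proof}

\begin{corollary}[Equivalence of formulae]\label{CorMain}
There is a deterministic polynomial-time algorithm that decides whether two free formulae are equivalent, and finds a witness if they are not.
\end{corollary}

\begin{proof}
We take $X$ to be the set of variables in the input and apply Theorem~\ref{ThmReduction} recursively. Sizes are integers, so for an input of size $s\ge1$ and weight $N$ the recursion has depth $d\le1+240\ln s$. It makes at most $5^{d+1}$ calls, each on a pair of weight at most $47^dN$. Both numbers are polynomial in $s$ and $N$, and so, by Remark~\ref{RemWeight}, is the total number of bit operations.
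\end{proof}

\begin{remark}
If we read $A\dec xB$ as $(1-x)A+xB$, a free formula becomes a multilinear arithmetic formula. A multilinear polynomial is determined by its values on $\{0,1\}^X$, so Corollary~\ref{CorMain} also decides whether two such formulae compute the same polynomial.
\end{remark}

\section{Interpreting circuits and Boolean languages}\label{SecInt}

To apply the result to the languages of knowledge compilation, we first allow sharing on one of the two sides. Following the method of \cite{FHS78}, we use the formula to name the function at each node of the circuit, and we then verify the circuit one gate at a time. Corollary~\ref{CorMain} takes the place of the comparison of ordered diagrams used there.

\begin{definition}
A \emph{free circuit} is a rooted directed acyclic graph whose unfolding is a free formula, and in which the unfolding $P_v$ of every inner node $v$ contains a variable.
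\end{definition}

\begin{remark}\label{RemCircuit}
The last condition excludes the repeated squaring of constants. Indeed, evaluate a node at some assignment, following only the selected branch of each decision. No inner node is reached along two different paths: the paths would part at a sum or product, and both its arguments would contain the variables of that node. So every value of a node is the value of a formula with no more inner nodes than the circuit, and it has polynomially many bits. The procedure of Lemma~\ref{LemReduce} can therefore be run node by node on a free circuit, in polynomial time.
\end{remark}

\begin{theorem}[Circuits against formulae]\label{ThmCircuit}
The equivalence of a free circuit $P$ and a free formula $Q$ can be decided in deterministic polynomial time.
\end{theorem}

\begin{proof}
By Remark~\ref{RemCircuit}, we may assume that the unfolding of $P$ is reduced and that every node is reachable from the root $r$. For each inner node $v$ we choose a path from $r$ to $v$. This selects an occurrence of $P_v$ in the unfolding, for which Lemma~\ref{LemGraft} gives an assignment $a_v$ outside $\var(P_v)$ and rationals $\alpha_v\ne0$ and $\beta_v$ such that
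\[
P[a_v]\equiv\alpha_v\times P_v+\beta_v\quad.
\]
We can compute them without unfolding $P$. The assignment $a_v$ and the number $\alpha_v$ depend only on the path and on the non-vanishing assignments of the nodes next to it. Then $\beta_v=P(z)-\alpha_vP_v(z)$ for any $z$ extending $a_v$.

We define
\[
Q_v=(Q[a_v]+(-\beta_v))\times\alpha_v^{-1}
\]
for inner nodes, and $Q_v=P_v$ for leaves. Each $Q_v$ is a free formula with $\var(Q_v)\subseteq\var(P_v)$. So if $v$ has arguments $v_0$ and $v_1$ and connective $\circ$, which may be a sum, a product or a decision, then $Q_{v_0}\circ Q_{v_1}$ is free as well. By Corollary~\ref{CorMain}, we can test in polynomial time whether
\[
Q\equiv Q_r\qquad\text{and}\qquad Q_v\equiv Q_{v_0}\circ Q_{v_1}\quad\text{for every inner node }v\quad.
\]
If $P\equiv Q$, then $Q_v\equiv P_v$ for all $v$, and every test succeeds. Conversely, if every test succeeds, then $Q_v\equiv P_v$ for all $v$ by induction from the leaves, and so $Q\equiv Q_r\equiv P$.
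\end{proof}

\begin{definition}
Consider Boolean circuits built from constants, literals, decisions on variables, and conjunctions and disjunctions whose arguments have pairwise disjoint sets of variables. Such a circuit is
\begin{itemize}
\item an \emph{extended decision tree} if it is a tree;
\item a \emph{decision-DNNF} if it has no disjunctions and the variable of a decision never occurs below it;
\item a \emph{read-once branching program} if it is a decision-DNNF without conjunctions.
\end{itemize}
\end{definition}

\begin{corollary}\label{CorEDT}
It can be decided in deterministic polynomial time whether an extended decision tree is equivalent to another extended decision tree, to a decision-DNNF, or to a read-once branching program.
\end{corollary}

\begin{proof}
In a tree, we restrict the two branches of each decision by the corresponding value of its variable, so that the variable does not occur below it. In all three cases we evaluate the gates without variables and make the other gates binary. Example~\ref{ExBool} then translates trees into free formulae and graphs into free circuits, of linear length. We conclude by Theorem~\ref{ThmCircuit}.
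\end{proof}

\begin{example}
Corollary~\ref{CorEDT} cannot be obtained by converting the tree into an ordered diagram and applying \cite{FHS78}. Take an $n\times n$ matrix of variables. Let $R_n$ say that every row is constant, and let $C_n$ say that every column is constant. A row is tested by a decision on its first variable with a conjunction of literals in each branch. So, for a new variable $y$, the formula $R_n\dec yC_n$ is an extended decision tree of size $O(n^2)$.

An ordered diagram of size $m$ for it gives one of size $O(m^2)$ for $R_n\vee C_n$, as the disjunction of its two restrictions on $y$. Every structured decomposable circuit for $R_n\vee C_n$, and in particular every ordered diagram, has size $2^{\Omega(n)}$ \cite[Theorem~5]{KBVG26}.
\end{example}

Several questions about a single formula reduce to a comparison of its restrictions.

\begin{corollary}
Given a free formula $A$, we can decide in deterministic polynomial time whether its function depends on a variable $x$, whether it is symmetric in two variables $x$ and $y$, and whether it is the product of a function of $S$ and a function of $X\setminus S$, for a given set $S$.
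\end{corollary}

\begin{proof}
For the first question we compare $A[x=0]$ with $A[x=1]$, and for the second we compare $A[x=0,y=1]$ with $A[x=1,y=0]$. The third is trivial if $A\equiv0$. Otherwise Lemma~\ref{LemReduce} gives an assignment $z$ with $A(z)\ne0$. Let $a$ and $b$ be its parts outside and inside $S$. The function factors as required exactly when $A\equiv(A[a]\times A[b])\times A(z)^{-1}$, and the right-hand side is free.
\end{proof}

\section{Conclusions}

We have shown that two free decision formulae can be compared in deterministic polynomial time, and that one of them may be replaced by a circuit. In particular, extended decision trees support a polynomial-time equivalence test, although implication between them is coNP-complete. The proof shows where the two problems part. An equivalence tells us that a restriction of one formula \emph{is} a subformula of the other, up to an affine map, and so it lets us substitute. An implication gives only an inequality.

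The problem of \cite{BCW80} for two arbitrary read-once branching programs is not settled here. Our argument depends on the fact that a tree can be separated at one node, so that a single formula $J$ is left to cancel. A separator in a graph may have many nodes, each with its own set of variables. Grafting then produces many restrictions of many subprograms, and we do not know how to make them coincide on the two sides.

There are two more modest questions. The first is whether the algorithm can be made practical: the constants in Theorem~\ref{ThmReduction} were chosen to keep the proof short, and they lead to a polynomial of very high degree. The second concerns the affine version of extended decision trees \cite{KLMT13}, in which a decision may test a parity. Restricting by a parity can tie together two arguments of a conjunction, so the grafts that we use need not stay inside that language.

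\end{document}
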